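\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\cN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Localized waves in shear flows]{A Liouville theorem for localized waves in three-dimensional shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Models of Shrira type predict fully localized coherent structures in shear flows. We prove a dynamical Liouville theorem that excludes them for the three-dimensional Euler equations. On a strictly monotone shear flow, such as the Blasius boundary layer, a perturbation that stays uniformly localized around a moving centre for all times is zero. Its amplitude and its time dependence are arbitrary. The decay must be a power faster than $|\bx|^{-5/2}$, and the centre must avoid the wall speed and the free-stream speed. We also prove that every nonzero global localized perturbation of Couette flow grows algebraically in a weighted norm, in at least one time direction. Both results come from a virial identity written in coordinates carried by the vortex lines.
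\end{abstract}

\maketitle

\section{Introduction}

A fluid moving over a wall, or past a slower stream, forms a shear layer. The transition of such layers to turbulence involves long-lived three-dimensional structures, and it has been proposed to regard them as solitons. For long waves on a boundary layer, Shrira \cite{Sh} derived the amplitude equation
\begin{equation}\label{model}
A_t+AA_x-(-\Delta)^{1/2}A_x=0,\qquad (x,y)\in\R^2.
\end{equation}
Its solitary waves were computed in \cite{ASS}; the ground state is unique and decays like $|(x,y)|^{-3}$ by \cite{FLS}. For the paraxial version of \eqref{model}, Esfahani and Pastor \cite{EP} proved existence, regularity and decay of solitary waves. These waves were first thought to be prototypes of the observed structures. Formal and numerical work later indicated that they are unstable within the model (see \cite{DK}, \cite{OS}).

Here we ask whether the fluid itself can carry a localized structure of any kind, stable or not, steady or not. Let $I=[0,\infty)$ or $I=\R$, let $D=\R^2\times I$, and write $\bx=(x,y,z)$. We study the Euler equations
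\begin{equation}\label{euler}
u_t+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0\ \text{ in } D,\qquad u_3=0\ \text{ on }\partial D,
\end{equation}
for velocities
\[
u=U(z)e_1+v(t,\bx),\qquad U'>0.
\]

The main result is Theorem \ref{liouville}. It says that if
\begin{equation}\label{loc}
|v(t,\bx)|+|\nabla v(t,\bx)|\le C\jb{\bx-q(t)}^{-\gamma},\qquad\gamma>\tfrac52,
\end{equation}
for all $t\in\R$, then $v\equiv0$. Here $q$ is any horizontal Lipschitz path whose streamwise speed ranges in a compact interval containing neither $\inf U$ nor $\sup U$. The admissible profiles include the Blasius layer, the mixing layer $\tanh z$ and Couette flow. We assume no smallness, no symmetry, no spectral stability of $U$, and nothing about critical layers or the topology of vortex lines. Thus breathers and quasi-periodic or chaotic localized states are excluded along with solitary waves. If \eqref{loc} holds only for $t\ge0$ and $\nabla^2v$ is bounded, the perturbation dies out (Theorem \ref{forward}).

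For Couette flow in $\R^3$ there is a quantitative version that needs no streamwise weight. Every nonzero global solution satisfies
\[
\limsup_{|t|\to\infty}|t|^{-1/4}\|\jb y v(t)\|_{H^3}=\infty .
\]
If $|\curl v(0)|$ is smaller than the shear rate, this growth already occurs in a norm involving only first derivatives (Theorem \ref{growth}). This is a nonlinear counterpart of the algebraic instability found for the linearized equations by Ellingsen and Palm \cite{ElP} and Landahl \cite{La}.

The closest rigidity theorems known to us concern steady or travelling solutions. In the plane, see Hamel and Nadirashvili \cite{HN} and Lin and Zeng \cite{LZ}, who assume no stagnation and smallness, respectively. Planar solitary waves on a wall vorticity layer were computed in \cite{HJ}. In three dimensions there are results for Beltrami flows \cite{Na}, \cite{CC}, for water waves with zero or constant vorticity \cite{LN}, \cite{Wa}, and for small doubly periodic water waves near shear flows \cite{SVWW}. We know of no earlier result for time-dependent localized motions on a three-dimensional shear flow. The form of our statement is modelled on the Liouville theorem of Martel and Merle \cite{MM} for the critical KdV equation.

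The proof rests on a monotonicity formula. Suppose that every vortex line runs from $y=-\infty$ to $y=+\infty$, and let $\zeta$ be its asymptotic height. Then a spanwise moment $M$ of the momentum and helicity densities satisfies
\[
\frac{dM}{dt}=\int_D\Big(\frac12|u-U(\zeta)e_1|^2+v_2^2\Big)\,d\bx .
\]
The pressure cancels, and there are no cubic errors. Much of the work goes into showing that localization forces this structure on the vortex lines. Several ingredients are classical: the local helicity law \cite{Mo}, vortex lines as coordinates \cite{KR}, and the Lagrangian disturbance velocity and pseudomomentum \cite{AM}. Lighthill \cite{Li} observed that the drift of vortex lines past an obstacle produces a wake. A Lagrangian conservation law associated with scaling was studied in \cite{Sha}.

Section \ref{sec2} contains the virial identity. In Section \ref{sec3} we describe the vortex lines of a localized solution and prove the Liouville theorem. Section \ref{sec4} treats Couette flow, and the Appendix gives the pressure estimate.

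\medskip
\noindent{\bf Notation.} We write $\jb a=(1+|a|^2)^{1/2}$, $\Omega=\curl v$ and $\omega=\curl u=U'(z)e_2+\Omega$. The symbol $a\lesssim b$ means $a\le Cb$, and a subscript indicates an additional dependence of the constant. By a \emph{solution} we mean that $u\in C^1$, that $\nabla^2u$ is locally bounded in $(t,\bx)$, and that $p$ and $\nabla p$ are continuous.

\section{A Virial Identity}\label{sec2}

In this section $U\in C^2$ and $0<U'\le C$. We assume that, uniformly on bounded time intervals, $v$ and $\nabla v$ are bounded and $v\to0$ as $|\bx|\to\infty$.

\subsection{Open vortex lines}
The flow $\Phi_t$ of $u$ is a volume-preserving diffeomorphism of $D$. We write $D_t$ for the derivative along particle paths. A \emph{vortex line} at time $t$ is a solution of $\Gamma'(s)=\omega(t,\Gamma(s))$, and $\Gamma_\bx$ denotes the one with $\Gamma(0)=\bx$. Since $D_t\omega=\omega\cdot\nabla u$, if $\Gamma\subset D$ is a vortex line at time $0$, then $\Phi_t\circ\Gamma$ is a vortex line at time $t$, with the same parameter.

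\begin{definition}
The line $\Gamma_\bx$ is \emph{open} if there are numbers $\lambda_\pm,\eta_\pm,\zeta_\pm$ such that
\begin{equation}\label{limits}
\Gamma_\bx(s)-sU'(\zeta_\pm)e_2\to(\lambda_\pm,\eta_\pm,\zeta_\pm)\qquad\text{as }s\to\pm\infty .
\end{equation}
We regard these numbers as functions of $(t,\bx)$ and abbreviate $\eta=\eta_-$, $\zeta=\zeta_-$. The set of points lying on open lines at time $t$ is denoted by $O_t$.
\end{definition}

Along an open line, $\lambda_\pm$ and $\zeta_\pm$ are constant and $d\eta_\pm/ds=U'(\zeta_\pm)$. For fixed $t$ we have $\Phi_t(\bx)-\bx-tU(z)e_1\to0$ as $|y|\to\infty$. Hence $O_t=\Phi_t(O_0)$, and along particle paths
\begin{equation}\label{transport}
\eta_\pm\text{ and }\zeta_\pm\text{ are constant},\qquad\lambda_\pm(t)=\lambda_\pm(0)+tU(\zeta_\pm).
\end{equation}

If $\omega$ is tangent to $\partial D$, the maps $\bx\mapsto\Gamma_\bx(s)$ form a volume-preserving flow on $D$.

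\begin{lemma}\label{nonconst}
Suppose that $\omega$ is tangent to $\partial D$ and that the limits \eqref{limits} are uniform on a closed ball $B\subset O_0$. Then $\zeta$ is not constant on $B$.
\end{lemma}
\begin{proof}
Otherwise, as $s\to-\infty$, the set $\{\Gamma_\bx(s):\bx\in B\}$ would lie in a box with bounded horizontal sides and with height tending to zero. But its volume is $|B|$.
\end{proof}

\subsection{The identity}
Consider the following condition.
\begin{enumerate}
\item[(O)] $\omega$ is tangent to $\partial D$, $O_0=D$, and the limits \eqref{limits} at $t=0$ are locally uniform.
\end{enumerate}
Under (O), the functions $\lambda_\pm,\eta_\pm,\zeta_\pm$ are continuous in $(t,\bx)$. Put $S_t=\{0\le\eta<U'(\zeta)\}=\Phi_t(S_0)$. Every line spends a parameter interval of length one in $S_t$. So Fubini's theorem gives, for $h$ nonnegative or integrable,
\begin{equation}\label{fubini}
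\int_Dh\,d\bx=\int_{S_t}\int_\R h(\Gamma_\bx(s))\,ds\,d\bx .
\end{equation}
Define
\begin{gather*}
w=u-U(\zeta)e_1,\qquad b=\frac{\omega}{U'(\zeta)},\qquad \ell=\frac12|w|^2-p,\\
n=-w\cdot(b-e_2),\qquad m=(y-\eta)v_2+\eta n,\\
G=\frac12|w|^2b-p(b-e_2),\qquad F=(y-\eta)pe_2+\eta G .
\end{gather*}

\begin{lemma}[Virial identity]\label{virial}
Assume \emph{(O)}. For every $\varphi\in C^1_c(\R^3)$,
\begin{align}
\frac d{dt}\int_Dn\varphi&=\int_D(nu+G)\cdot\nabla\varphi,\label{idn}\\
\frac d{dt}\int_Dm\varphi&=\int_D\Big(\frac12|w|^2+v_2^2\Big)\varphi+\int_D(mu+F)\cdot\nabla\varphi.\label{idm}
\end{align}
\end{lemma}
\begin{proof}
Let $\partial_b=U'(\zeta)^{-1}d/ds$ act along vortex lines. Then $\partial_b\zeta=0$, $\partial_b\eta=1$ and $D_t\zeta=D_t\eta=0$. Therefore $D_tw=-\nabla p$ and $D_tb=b\cdot\nabla u=\partial_bw$, so that
\begin{equation}\label{helicity}
D_t(w\cdot b)=\partial_b\ell .
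\end{equation}
Since $w_2=v_2$, we have $n=v_2-w\cdot b$ and $m=yv_2-\eta\,w\cdot b$. Consequently
\begin{align*}
D_tn&=-\partial_yp-\partial_b\ell,\\
D_tm&=v_2^2-y\partial_yp-\eta\partial_b\ell=v_2^2+(p+\ell)-\partial_y(yp)-\partial_b(\eta\ell).
\end{align*}
Observe that $p+\ell=\frac12|w|^2$, $pe_2+\ell b=G$ and $ype_2+\eta\ell b=F$.

The flows of $u$ and $\omega$ preserve $D$ and its volume. A change of variables thus gives
\[
\frac d{dt}\int_Dh\varphi=\int_D(\varphi D_th+hu\cdot\nabla\varphi),\qquad\int_D\varphi\,\partial_bh=-\int_Dh\,b\cdot\nabla\varphi,
\]
whenever $h$ and the indicated directional derivative are continuous. The lemma follows. No other derivatives of $\eta$ or $\zeta$ are needed.
\end{proof}

Whenever the integrals converge, we write
\[
P=\int_Dn\,d\bx,\qquad M=\int_Dm\,d\bx,\qquad E=\int_D\Big(\frac12|w|^2+v_2^2\Big)d\bx .
\]
Note that
\begin{equation}\label{Ezero}
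E(t)=0\quad\Longrightarrow\quad v(t)=0 .
\end{equation}
Indeed, $w=0$ gives $v_2=v_3=0$, hence $\partial_xv_1=0$, and $v_1$ vanishes at infinity.

\section{Nonexistence of Localized Waves}\label{sec3}

Throughout this section $u$ is a solution on $\R\times D$, and we assume the following.
\begin{enumerate}
\item[(A$_1$)] $U\in C^2(I)$, $0<U'\le C$ and $|U''|\le C\jb zU'$.
\item[(A$_2$)] $q=(q_1,q_2,0)$ is Lipschitz and $c_-\le\dot q_1\le c_+$ a.e., where $[c_-,c_+]$ contains neither $\inf U$ nor $\sup U$.
\item[(A$_3$)] $|v|+|\nabla v|\le Cr^{-\gamma}$ for some $\gamma>5/2$, where $r=\jb{\bx-q(t)}$.
\end{enumerate}
The Blasius profile satisfies (A$_1$), since $U=f'$ with $f'''=-ff''$ and $0\le f\le z$. For Couette flow in $\R^3$, every horizontal Lipschitz path satisfies (A$_2$).

We may take $\gamma<3$. By Lemma \ref{pressure}, the pressure can then be normalized so that
\begin{equation}\label{pbound}
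|p|\lesssim r^{1-\gamma}.
\end{equation}
All constants in this section are independent of $t$.

\subsection{The far field}
We do not know yet that $\omega$ is tangent to the wall. Until this is proved, we extend $\omega$ and $U'$ as even functions of $z$ when $I=[0,\infty)$, so that all vortex lines are defined for $s\in\R$.

\begin{lemma}\label{far}
For each $Z\ge2$ there is $R$ such that the following holds at every time, with
\[
K_\pm=\{|z|\le Z,\ r\ge R,\ \pm(y-q_2)\ge0\}.
\]
\begin{enumerate}[(i)]
\item Let $\bx\in K_\pm$ and $\Gamma=\Gamma_\bx$. On the half-line $\pm s\ge0$ we have $\Gamma_2'\gtrsim_Z1$, the limit \eqref{limits} exists, and
\[
|\Gamma_1-x|+|\Gamma_3-z|\le C_Zr(\bx)^{1-\gamma}\le\tfrac12,\qquad|y-\eta_\pm(\bx)|\le C_Zr(\bx)^{2-\gamma}.
\]
\item If an open line has $|\zeta|\le Z-1$ and $d:=|\lambda_--q_1|\ge R+1$, then somewhere on it $|\eta_+-\eta_-|\lesssim_Zd^{2-\gamma}$, and everywhere on it
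\[
|x-\lambda_-|+|z-\zeta|\lesssim_Zd^{1-\gamma}.
\]
\item If an open line has $|\zeta|\le Z-1$, $\zeta_+=\zeta_-$ and $\eta_+=\eta_-$, then everywhere on it
\[
|z-\zeta|\lesssim_Zr^{1-\gamma},\qquad|y-\eta|\lesssim_Zr^{2-\gamma}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\mu=\min_{|z|\le Z+1}U'$, and take $R$ so large that $|\Omega|\le\mu/2$ where $r\ge R-1$. As long as $|\Gamma_1-x|+|\Gamma_3-z|\le1$, we have $\Gamma_2'\ge\mu/2$ and $r(\Gamma(s))\gtrsim_Zr(\bx)+|s|$. Integrating $|\Gamma_1'|+|\Gamma_3'|\le2|\Omega|$ gives the first bound, which is at most $1/2$ if $R$ is large. By continuity it holds on the whole half-line. In the same way, $\Gamma_1$ and $\Gamma_3$ converge at the rate $(r(\bx)+|s|)^{1-\gamma}$. Thus
\[
|\Gamma_2'-U'(\zeta_\pm)|\le|U'(\Gamma_3)-U'(\zeta_\pm)|+|\Omega|\lesssim_Z(r(\bx)+|s|)^{1-\gamma},
\]
and one more integration proves (i).

(ii) Let $(-\infty,s_-]$ be the largest half-line on which $\Gamma\in K_-$. By (i), $|\Gamma_3(s_-)|\le Z-\frac12$. So either $r(\Gamma(s_-))=R$ or $\Gamma_2(s_-)=q_2$. Since $r(\Gamma(s_-))\ge d-\frac12>R$, the second case occurs. Then $\Gamma(s_-)\in K_-\cap K_+$, and we apply (i) to both halves of the line.

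(iii) Define $s_-$ as above, and let $[s_+,\infty)$ be the largest half-line on which $\Gamma\in K_+$. Outside $(s_-,s_+)$ the bounds follow from (i), so suppose $s_-<s_+$. If $r(\Gamma(s_-))>R+1$, then $\Gamma_2(s_-)=q_2$, and (i) gives $\Gamma\in K_+$ on $[s_-,\infty)$, a contradiction. Hence $r(\Gamma(s_-))\le R+1$, and likewise $r(\Gamma(s_+))\le R+1$. Because $\eta_+=\eta_-$,
\[
U'(\zeta)(s_+-s_-)=\eta_+(\Gamma(s_+))-\eta_-(\Gamma(s_-))\le2(R+1)+C_Z .
\]
As $\omega$ is bounded, the arc $\Gamma([s_-,s_+])$ has length at most $C_Z$. So $r$, $z-\zeta$ and $y-\eta$ are bounded on it by a constant depending on $Z$.
\end{proof}

\begin{lemma}\label{wall}
If $I=[0,\infty)$, then $\omega_3=0$ on $\partial D$.
\end{lemma}
\begin{proof}
Suppose $U(0)>c_+$. The case $U(0)<c_-$ is the same, with left and right exchanged. Choose $R_0$ and $\delta>0$ so that $u_1-\dot q_1\ge\delta$ on the part of the wall where $|x-q_1|\ge R_0$. A particle in that region moves away from $q$ with speed at least $\delta$, either forward or backward in time. In that direction $\omega_3\to0$ and $\partial_zv_3$ is integrable in time. On the wall $D_t\omega_3=\omega_3\,\partial_zv_3$, so $\omega_3$ vanishes along the whole path. It remains to show that every wall particle visits this region.

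Fix $\bx\in\partial D$ at time $0$. Let $\Gamma$ be the vortex line through $q(0)-de_1$, with $d$ large. By Lemma \ref{far}(i), it is open, it is a graph over the $y$-axis, and $|\Gamma_1-q_1(0)+d|\le\frac12$. For these values of the first coordinate $\omega$ is tangent to the wall, so $\Gamma$ lies in the wall, to the left of $\bx$.

The map $\Phi_t$ is a homeomorphism of the wall that moves points by a bounded distance. Hence $\Phi_t(\bx)$ lies to the right of $\Phi_t\circ\Gamma$. By \eqref{transport} and Lemma \ref{far}(ii), the infimum of $x-q_1(t)$ on $\Phi_t\circ\Gamma$ tends to $+\infty$ as $t\to+\infty$. So the particle is swept into $\{x-q_1\ge R_0\}$.
\end{proof}

Since $U'$ may tend to zero at infinity, Lemma \ref{far} is not uniform in $Z$. At large heights we use particle paths instead.

\begin{lemma}\label{high}
There is $Z_0$ with the following properties. For $|z|\ge Z_0$ we have $U(z)\notin[c_-,c_+]$. If a particle path $X$ has $|X_3|\ge Z_0+1$ at some time, then $X_3$ varies by at most $1/2$ over $\R$. Moreover, for each $t$ there is a half-line $T$ with endpoint $t$ such that, along $X$,
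\begin{equation}\label{escape}
r(\tau')\gtrsim r(\tau)+|\tau'-\tau|\qquad\text{for }\tau,\tau'\in T,\quad|\tau'-t|\ge|\tau-t|.
\end{equation}
The constant does not depend on the particle.
\end{lemma}
\begin{proof}
By (A$_2$) and (A$_3$), there is $\delta>0$ such that $U$ and $u_1$ stay at distance at least $\delta$ from $[c_-,c_+]$ when $|z|\ge Z_0$ and $Z_0$ is large. While $|X_3|\ge Z_0$, the function $X_1-q_1$ is monotone with speed at least $\delta$. The variation of $X_3$ is then at most $C\delta^{-1}\int_\R(Z_0^2+\sigma^2)^{-\gamma/2}d\sigma$, which is less than $1/2$ for large $Z_0$. So the particle never leaves this region. Take for $T$ the direction in which $|X_1-q_1|$ increases. The other two components of $X-q$ have bounded speed, and \eqref{escape} follows.
\end{proof}

\subsection{Global structure of the vortex lines}
Lines at different heights travel at different speeds, so at most one height can keep pace with $q$. This is what makes the next result work.

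\begin{proposition}\label{structure}
Condition \emph{(O)} holds, and $\zeta_+=\zeta_-$, $\eta_+=\eta_-$ everywhere. If $|\zeta|\ge Z_0+2$, then $|z-\zeta|\le1$.
\end{proposition}
\begin{proof}
{\bf Step 1.} The set $O_0$ is nonempty, since it contains $D\cap K_+\cap K_-$. If $\bx\in O_0$, then $\Gamma_\bx(\pm S)$ is interior to $K_\pm$ for suitable large $Z$ and $S$, and the same is true for nearby points. By Lemma \ref{far}(i), $O_0$ is open in $D$ and the limits \eqref{limits} are locally uniform on it.

{\bf Step 2.} Since $U$ is injective, there is at most one $z_c\in I$ for which $tU(z_c)-q_1(t)$ is bounded. If it exists, then $U(z_c)\in[c_-,c_+]$, so $|z_c|<Z_0$. Follow an open line with $\zeta\ne z_c$. By \eqref{transport},
\begin{equation}\label{tk}
d_k=|\lambda_-(t_k)-q_1(t_k)|\to\infty
\end{equation}
along some sequence $t_k$. The difference $\zeta_+-\zeta_-$ is conserved, so it vanishes by Lemma \ref{far}(ii). Then $\eta_+-\eta_-$ is constant along the line and conserved, and it vanishes for the same reason. By Lemmas \ref{wall} and \ref{nonconst}, the points with $\zeta\neq z_c$ are dense in $O_0$. Hence both equalities hold on all of $O_t$.

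{\bf Step 3.} Suppose $|\zeta|\ge Z_0+2$. At time $t_k$, with $k$ large, the whole line satisfies $|z-\zeta|\le\frac12$. Lemma \ref{high} applies to each of its particles, so $|z-\zeta|\le1$ at all times. In particular $|\zeta|\le|z|+Z_0+2$ on all of $O_0$.

{\bf Step 4.} Let $\bx_k\in O_0$ and $\bx_k\to\bx$. By Step 3, the numbers $\zeta(\bx_k)$ are bounded. Lemma \ref{far}(iii) gives
\[
|(\Gamma_{\bx_k})_3(s)|+|(\Gamma_{\bx_k})_2(s)-sU'(\zeta(\bx_k))|\le C\qquad\text{for all }s,k.
\]
In the limit, $\Gamma_\bx$ has bounded height and its second coordinate tends to $\pm\infty$ as $s\to\pm\infty$. It is therefore open, by Lemma \ref{far}(i). Thus $O_0$ is closed, and $O_0=D$ by connectedness.
\end{proof}

\begin{lemma}\label{bounds}
On $\R\times D$ we have
\[
|z-\zeta|+|b-e_2|+|w|\lesssim r^{1-\gamma},\qquad|y-\eta|\lesssim r^{2-\gamma},\qquad|n|\lesssim r^{1-2\gamma}.
\]
\end{lemma}
\begin{proof}
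Put $\kappa=U'(\zeta)$. It suffices to prove the bounds for $z-\zeta$, $y-\eta$ and $b-e_2$, together with
\begin{equation}\label{Udiff}
|U(z)-U(\zeta)|\lesssim\kappa r^{1-\gamma}.
\end{equation}
Indeed, $w=v+(U(z)-U(\zeta))e_1$ and $\kappa b_1=\Omega_1=O(r^{-\gamma})$, which gives the bounds for $w$ and $n$.

Let $Z_1\ge Z_0+2$ be a constant, fixed below. Where $|\zeta|\le Z_1$, everything follows from Lemma \ref{far}(iii) and the formula $\kappa(b-e_2)=\Omega+(U'(z)-U'(\zeta))e_2$.

Let $|\zeta|>Z_1$, and follow the particle along the half-line $T$ of Lemma \ref{high}. At its infinite end $r\to\infty$. So $z-\zeta\to0$, $y-\eta\to0$ and $b\to e_2$ there, by Lemma \ref{far}(iii) with $Z$ depending on the particle. Integrating $D_tz=v_3$ and $D_ty=v_2$ from that end and using \eqref{escape}, we get
\[
|z-\zeta|+|y-\eta|\lesssim r^{1-\gamma}
\]
with a uniform constant. Since $\jb z\le r$, assumption (A$_1$) shows that $U'\lesssim\kappa$ between $z$ and $\zeta$. This proves \eqref{Udiff}.

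Next, $D_tb=U'(z)b_3e_1+b\cdot\nabla v$. Let $B=\sup_T|b|$, which is finite. Integrating the last two components and then the first, we find on $T$
\[
|b_2-1|+|b_3|\lesssim Br^{1-\gamma},\qquad|b_1|\lesssim B(r^{1-\gamma}+\kappa r^{2-\gamma}).
\]
Hence $B\le1+CBZ_1^{2-\gamma}$, with $C$ independent of $Z_1$. We fix $Z_1$ so large that this gives $B\le2$. If $\kappa r\le1$, we obtain $|b_1|\lesssim r^{1-\gamma}$. If $\kappa r>1$, the same bound follows from $b_1=\Omega_1/\kappa$.
\end{proof}

\subsection{The Liouville theorem}

\begin{lemma}\label{global}
The quantity $P$ is constant, $M'=E$, and $M-q_2P$ is bounded. Moreover, for all $t$ and all $\rho\ge1$,
\begin{equation}\label{small}
|P|+|M-q_2P|\lesssim\rho^{3/2}E^{1/2}+\rho^{5-2\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
We have $|u|+|\eta-q_2|\lesssim r$. By \eqref{pbound} and Lemma \ref{bounds},
\begin{gather*}
|w|^2+|n|+|m-q_2n|\lesssim r^{2-2\gamma},\\
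|nu|+|G|+|(m-q_2n)u|+|F-q_2G|\lesssim r^{3-2\gamma}.
\end{gather*}
Since $2\gamma>5$, the integrals $P$, $M$, $E$ converge and are continuous in $t$. Integrate \eqref{idn} and \eqref{idm} over a bounded time interval, with a cutoff $\varphi$ at radius $L$. The flux terms are $O(L^{5-2\gamma})$ as $L\to\infty$, which gives the two identities. The first line above also bounds $M-q_2P$. For \eqref{small}, use that line where $r\ge\rho$. Where $r<\rho$, use $|n|+|m-q_2n|\lesssim|w|$ and the Cauchy--Schwarz inequality.
\end{proof}

If $q_2$ is bounded, then $M$ is already bounded. To allow the centre to drift sideways, we show that the spanwise pseudomomentum $P$ vanishes.

\begin{lemma}\label{Pzero}
$P=0$.
\end{lemma}
\begin{proof}
{\bf Step 1.} Consider the circulation $J(t,\bx)=\int_\R(w\cdot b)(t,\Gamma_\bx(s))\,ds$. We have $|w\cdot b|=|v_2-n|\lesssim r^{-\gamma}$ and $r\gtrsim\jb{\eta-q_2}$, so $J$ is finite and continuous. By \eqref{helicity} and the decay of $\ell$, it is constant along particle paths. If $\zeta\ne z_c$, then at the times \eqref{tk} we have $r\gtrsim d_k$ on the whole line, so $J=0$. By density, $J\equiv0$.

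Let $D_Z=\{|\zeta|\le Z\}$. This region moves with the fluid and lies between the slabs $\{|z|\le Z\pm C\}$. By \eqref{fubini}, $\int_{D_Z}w\cdot b=0$. Therefore
\begin{equation}\label{layer}
\int_{D_Z}v_2=\int_{D_Z}n\to P\qquad\text{as }Z\to\infty,\text{ uniformly in }t.
\end{equation}

{\bf Step 2.} Suppose $P\ne0$, and fix $Z$ so that the error in \eqref{layer} is at most $|P|/4$. By \eqref{small}, $E\ge e_0>0$ for all $t$. Since $M-q_2P$ is bounded,
\[
P\,(q_2(t')-q_2(t))\ge e_0(t'-t)-C\qquad\text{for }t'\ge t.
\]
On the other hand, $y-\eta$ is bounded and $\eta$ is constant along a particle path. So, starting at any time $t$, in one of the two time directions the particle satisfies $r(\tau)\gtrsim1+|\tau-t|$. In $D_Z$ its speed is bounded, so in fact $r(\tau)\gtrsim_Zr(t)+|\tau-t|$. In this direction $y-\eta\to0$. Integrating $D_t(y-\eta)=v_2$ improves Lemma \ref{bounds} to
\[
|y-\eta|\lesssim_Zr^{1-\gamma}\qquad\text{in }D_Z.
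\]

{\bf Step 3.} Let $\chi\in C_c^\infty(\R^3)$ equal $1$ on the unit ball. For fixed $\rho\ge1$, the function
\[
Y(t)=\int_{D_Z}\chi\Big(\frac{\bx-q(t)}\rho\Big)(y-\eta)\,d\bx
\]
is bounded and Lipschitz. By Step 2, for a.e.\ $t$,
\[
Y'=\int_{D_Z}v_2+O_Z(\rho^{2-\gamma}).
\]
For large $\rho$ this gives $|Y'-P|\le|P|/2$, which is impossible for a bounded function.
\end{proof}

\begin{theorem}[Liouville theorem]\label{liouville}
Let $u=U(z)e_1+v$ be a solution of \eqref{euler} on $\R\times D$ satisfying \emph{(A$_1$)--(A$_3$)}. Then $v\equiv0$.
\end{theorem}
\begin{proof}
By Lemmas \ref{global} and \ref{Pzero}, $M$ is bounded and $M'=E\ge0$. Hence $E$ is integrable on $\R$, and $E(t_k^\pm)\to0$ along some sequences $t_k^\pm\to\pm\infty$. By \eqref{small}, $M(t_k^\pm)\to0$. Since $M$ is monotone, $M\equiv0$. Thus $E\equiv0$, and we conclude by \eqref{Ezero}.
\end{proof}

\begin{corollary}[No breathers]
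Assume \emph{(A$_1$)}, and let $c=(c_1,c_2,0)$ with $c_1\notin\{\inf U,\sup U\}$. Let $\nu\in\R^k$, and suppose that $U(z)e_1+V(\nu t,\bx-ct)$ is a solution, where $|V|+|\nabla_\bx V|\lesssim\jb\bx^{-\gamma}$ on $\mathbb T^k\times D$ for some $\gamma>5/2$. Then this solution is the shear flow.
\end{corollary}
\begin{proof}
Take $q(t)=ct$.
\end{proof}

\begin{theorem}[Localized disturbances die out]\label{forward}
Let $u$ be a solution on $[0,\infty)\times D$. Suppose that \emph{(A$_1$)--(A$_3$)} hold for $t\ge0$ and that $\nabla^2v$ is bounded. Then $\|v(t)\|_{H^1}+\|v(t)\|_{W^{1,\infty}}\to0$ as $t\to\infty$.
\end{theorem}
\begin{proof}
Given $t_k\to\infty$, put $v^k(t,\bx)=v(t+t_k,\bx+q(t_k))$ and $q^k(t)=q(t+t_k)-q(t_k)$. Let $f^k$ and $p^k$ be as in Lemma \ref{pressure}. The fields $f^k$ are locally Lipschitz in $\bx$, uniformly in $k$ and $t$. By elliptic regularity, $p^k(t)$ is bounded in $C^{1,1/2}_{\rm loc}$, so $\partial_tv^k$ is locally bounded.

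By interpolation and the Arzel\`a--Ascoli theorem, along a subsequence $q^k$, $v^k$ and $\nabla v^k$ converge locally uniformly. Then $p^k$ does so by \eqref{pformula}, $\nabla p^k$ by interpolation, and $\partial_tv^k$ by the equation. The limit is a solution on $\R\times D$ satisfying (A$_1$)--(A$_3$), so its perturbation is zero. The uniform bound (A$_3$) upgrades the convergence at $t=0$ to the stated norms.
\end{proof}

\begin{remark}
The condition $U'>0$ cannot simply be dropped. If $U$ is constant, vortex rings \cite{FB} are solitary waves with the dipole decay $r^{-3}$. If $U$ is constant on an interval, one can place there a compactly supported steady flow of Gavrilov \cite{Ga}.
\end{remark}

\begin{remark}
Assumption (A$_3$) allows dipole tails and the tails of the ground states of \eqref{model}. It does not allow the rate $|x|^{-3/2}$ obtained in \cite{EP}, which comes from the singular symbol of the paraxial approximation. We leave open the case of slower decay, and that of centres moving at the wall speed or the free-stream speed. Our results do not contradict the use of \eqref{model} on finite time scales.
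\end{remark}

\section{Growth near Couette Flow}\label{sec4}

In this section $D=\R^3$ and $U(z)=z$. We consider solutions with
\begin{equation}\label{class}
\jb yv\in C(\R;H^4(\R^3)),\qquad\nabla p(t)\in L^2(\R^3).
\end{equation}
This class allows dipole tails, and no uniformity in time is assumed. Constants may depend on the solution. We normalize the pressure as
\[
p=p_1+p_2,\qquad p_1=2(-\Delta)^{-1}\partial_xv_3,\qquad p_2=(-\Delta)^{-1}\partial_i\partial_j(v_iv_j).
\]
Then $p_2\in L^2$, and $p/|\bx|\in L^2$ by Hardy's inequality, locally uniformly in $t$. Define
\[
g(t,y)=\sup_{x,z}|\Omega(t,\bx)|,\qquad\cN(t)=1+\|\jb yv(t)\|_{H^1}+\|g(t)\|_{L^1(\R)}.
\]
For $j\in\mathbb Z$, let $g_j$ be the same supremum restricted to $|x-j|\le2$, and let $\epsilon_j=\|\jb y\Omega\|_{H^2(\{|x-j|<2\})}$. Sobolev's inequality on unit cubes, followed by the Cauchy--Schwarz inequality in $y$, gives
\begin{equation}\label{sobolev}
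\|g_j\|_{L^1}+\|g_j\|_{L^\infty}\lesssim\epsilon_j,\qquad\cN+\Big(\sum_j\epsilon_j^2\Big)^{1/2}\lesssim1+\|\jb yv\|_{H^3}.
\end{equation}

\subsection{Scattering of vortex lines}
Now $\Gamma'=e_2+\Omega(\Gamma)$. On an open line we therefore have
\begin{equation}\label{jump}
(\lambda_+-\lambda_-,\ \eta_+-\eta_-,\ \zeta_+-\zeta_-)=\int_\R\Omega(\Gamma(s))\,ds.
\end{equation}
The quantity $\theta=\eta_+-\eta_-$ is constant along the line and conserved in time.

\begin{lemma}\label{couettelines}
The following statements hold at each time.
\begin{enumerate}[(i)]
\item $O_t$ is open and nonempty, and the limits \eqref{limits} are locally uniform on it.
\item There is an absolute constant $\epsilon_*>0$ such that, if $\epsilon_j\le\epsilon_*$, every open line with $\lambda_-=j$ satisfies $|\theta|+|\zeta_+-\zeta_-|\lesssim\epsilon_j$.
\item On every open line, $|y-\eta|\le\|g\|_{L^1}+|\theta|$.
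\end{enumerate}
\end{lemma}
\begin{proof}
We have $g\le\frac12$ for $|y|\ge L$, if $L$ is large. In that region $\Gamma_2'\ge\frac12$ and $\int|\Omega|\,ds\le2\int_{|y|\ge L}g\,dy$. This gives the openness of $O_t$ and the local uniformity.

If $\epsilon_j$ is small, then in the same way $\Gamma_2'\ge\frac12$ and $\int|\Omega|\,ds\le2\|g_j\|_{L^1}\le1$ as long as $|\Gamma_1-j|<2$. So a line that meets the plane $x=j$, or has $\lambda_-=j$, never leaves this slab and is open. This proves (ii). It also completes (i), since $\epsilon_j\to0$ as $j\to\infty$.

For (iii), note that $\Gamma_2'\le1+g(\Gamma_2)$. Hence $s'-s\ge\int_{\Gamma_2(s)}^{\Gamma_2(s')}(1+g)^{-1}dy$ for $s<s'$, and so
\[
(\Gamma_2(s')-s')-(\Gamma_2(s)-s)\le\int_{\Gamma_2(s)}^{\Gamma_2(s')}\frac g{1+g}\,dy\le\|g\|_{L^1}.
\]
Letting $s\to-\infty$, or $s'\to+\infty$, gives $\theta-\|g\|_{L^1}\le y-\eta\le\|g\|_{L^1}$.
\end{proof}

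\subsection{Algebraic growth}

\begin{proposition}\label{riccati}
Suppose that $v\not\equiv0$, that $O_0=\R^3$, and that $\theta$ is bounded. Then $\cN^{-4}$ is integrable on $(0,\infty)$ or on $(-\infty,0)$.
\end{proposition}
\begin{proof}
Condition (O) holds, and $\eta$ can be used as the parameter on each line. By Lemma \ref{couettelines}(iii), $\jb\eta\lesssim\cN\jb y$. Thus
\begin{equation}\label{etaweight}
\|\jb\eta v\|_{L^2}+\|\jb\eta\Omega\|_{L^2}\lesssim\cN^2.
\end{equation}
By \eqref{jump}, the Cauchy--Schwarz inequality and \eqref{fubini},
\begin{equation}\label{jumpL2}
\|\lambda_+-\lambda_-\|_{L^2(S_t)}+\|\theta\|_{L^2(S_t)}\lesssim\cN^2.
\end{equation}
In particular $\|\theta\|_{L^2(S_t)}$ is finite; it does not depend on $t$.

{\bf Case 1. $\zeta_+\not\equiv\zeta_-$.} Then $|\zeta_+-\zeta_-|$ is bounded below on some ball in $S_0$. By \eqref{transport} and \eqref{jumpL2}, $\cN^2\gtrsim|t|$ for large $|t|$, and we are done.

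{\bf Case 2. $\zeta_+\equiv\zeta_-$.} Write $y-\eta=\xi+\theta\mathbf 1_{\{\eta>0\}}$. On each line, $\xi$ and $z-\zeta$ tend to zero at both ends. Their derivatives for $\eta\ne0$ are $\Omega_2$ and $\Omega_3$. Hardy's inequality on the two half-lines and \eqref{fubini} give
\[
\|\xi\|_{L^2}+\|z-\zeta\|_{L^2}\lesssim\|\eta\Omega\|_{L^2}\lesssim\cN^2 .
\]
So $w=v+(z-\zeta)e_1$ belongs to $L^2$. Since $b-e_2=\Omega$, we have
\[
m=\xi v_2+\theta\mathbf 1_{\{\eta>0\}}v_2-\eta\,w\cdot\Omega.
\]
For the middle term we use, on each line, Carlson's inequality
\[
\Big(\int_0^\infty|h|\,d\eta\Big)^2\le\pi\|h\|_{L^2}\|\eta h\|_{L^2}.
\]
Together with \eqref{etaweight}, this yields
\begin{equation}\label{Mbound}
\|m\|_{L^1}\lesssim E^{1/2}\cN^2+(E^{1/2}\cN^2)^{1/2}.
\end{equation}

We claim that $M(t_2)-M(t_1)=\int_{t_1}^{t_2}E\,dt$. In \eqref{idm} take $\varphi=\chi(x/L)\chi(y/L)\chi(z/L)$, where $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$. Then $|\nabla\varphi|\lesssim\jb\bx^{-1}$, and $\nabla\varphi\to0$ pointwise as $L\to\infty$. For $t\in[t_1,t_2]$ we have $|u|+|\eta|\lesssim\jb\bx$. So all flux terms but one are dominated by the integrable function
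\[
C\Big(|m|+|w|^2+(|\xi|+|\eta\Omega|)\frac{|p|}{\jb\bx}\Big),
\]
and their integrals tend to zero.

The remaining term is $\theta\mathbf 1_{\{\eta>0\}}p\,\partial_y\varphi$. By \eqref{fubini}, $\|\theta\|_{L^2(\{|y|\le2L\})}\lesssim L^{1/2}$. So the integral of this term is at most
\begin{equation}\label{last}
CL^{-1/2}\|p\|_{L^2(\{L\le|y|\le2L\})}.
\end{equation}
Recall that $p_2\in L^2$. Taking the Fourier transform in $(x,z)$, with dual variable $k$, we have
\[
|\widehat p_1(k,y)|\le\int_\R e^{-|k||y-y'|}|\widehat v_3(k,y')|\,dy'.
\]
Hence $\|p_1(\cdot,y,\cdot)\|_{L^2(\R^2)}$ is bounded by $C\|\jb yv\|_{L^2}$, and it tends to zero as $|y|\to\infty$ by dominated convergence. So \eqref{last} is bounded on $[t_1,t_2]$ and tends to zero. The claim follows.

By \eqref{Ezero}, the nondecreasing function $M$ is not constant. So $M(t_0)\ne0$ for some $t_0$. Suppose $M(t_0)>0$. For $t\ge t_0$, \eqref{Mbound} shows first that $E^{1/2}\cN^2$ is bounded below, and then that $M\lesssim E^{1/2}\cN^2$. Therefore
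\[
\int_{t_0}^\infty\frac{dt}{\cN^4}\lesssim\int_{t_0}^\infty\frac{M'}{M^2}\,dt\le\frac1{M(t_0)}.
\]
If $M(t_0)<0$, the same argument applies on $(-\infty,t_0]$.
\end{proof}

\begin{theorem}[Every perturbation grows]\label{growth}
Let $u=ze_1+v$ be a solution of \eqref{euler} on $\R\times\R^3$ satisfying \eqref{class}, with $v\not\equiv0$. Then
\begin{equation}\label{g1}
\limsup_{|t|\to\infty}|t|^{-1/4}\|\jb yv(t)\|_{H^3}=\infty.
\end{equation}
If moreover $\omega_2(0,\cdot)>0$ everywhere, for instance if $|\curl v(0,\cdot)|<1$, then
\begin{equation}\label{g2}
\limsup_{|t|\to\infty}|t|^{-1/4}\Big(\|\jb yv(t)\|_{H^1}+\|\curl v(t)\|_{L^1_yL^\infty_{x,z}}\Big)=\infty.
\end{equation}
\end{theorem}
\begin{proof}
The conclusion of Proposition \ref{riccati} implies \eqref{g2}, and \eqref{g2} implies \eqref{g1} by \eqref{sobolev}.

If $\omega_2(0,\cdot)>0$, then $\omega_2(0,\cdot)\ge\mu>0$, because $\Omega$ vanishes at infinity. So $\int|\Omega|\,ds\le\|g(0)\|_{L^1}/\mu$ on every line at time $0$. All lines are then open, $\theta$ is bounded, and Proposition \ref{riccati} applies. It remains to prove \eqref{g1} in general.

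{\bf Case 1. $|\theta|+|\zeta_+-\zeta_-|>0$ somewhere in $O_0$.} This quantity is then bounded below on a closed ball $B\subset O_0$. By Lemma \ref{nonconst} and \eqref{transport}, for large $|t|$ the values of $\lambda_-$ on $\Phi_t(B)$ fill an interval of length at least $c|t|$. By Lemma \ref{couettelines}(ii), $\epsilon_j(t)\gtrsim1$ for every integer $j$ in this interval. Now \eqref{sobolev} gives $\|\jb yv(t)\|_{H^3}\gtrsim|t|^{1/2}$.

{\bf Case 2. $\theta=0$ and $\zeta_+=\zeta_-$ on $O_0$.} By Lemma \ref{couettelines}(iii), every open line at time $0$ satisfies
\[
|\Gamma_2(s)-\Gamma_2(0)-s|\le2\|g(0)\|_{L^1}.
\]
This bound passes to limits of lines, and a line that satisfies it is open. So $O_0$ is closed. By Lemma \ref{couettelines}(i), $O_0=\R^3$, and Proposition \ref{riccati} applies again.
\end{proof}

\begin{remark}
The theorem does not assert global existence: a solution may instead leave the class \eqref{class} in finite time. As for the direction of time, $(v_1,-v_2,-v_3)(-t,-x,y,z)$ is again a solution. So either a given nonzero global solution or this mirror image grows as $t\to+\infty$.
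\end{remark}

\section{Appendix}

We show here that the decay of the pressure follows from that of the velocity.

\begin{lemma}\label{pressure}
Let $u$ be a solution satisfying \emph{(A$_1$)--(A$_3$)} on a time interval, with $\gamma<3$. Put $f=2U'v_3e_1+v\cdot\nabla v$. If there is a wall, extend $p,f_1,f_2$ evenly and $f_3$ oddly in $z$. Then, after subtracting from $p$ a function of $t$,
\begin{equation}\label{pformula}
p(t,\bx)=-\frac1{4\pi}\int_{\R^3}\frac{(\bx-\bx')\cdot f(t,\bx')}{|\bx-\bx'|^3}\,d\bx',\qquad|p|\lesssim r^{1-\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
The equation reads
\[
-\nabla p=v_t+(U\partial_xv-U'v_3e_1)+f.
\]
The first two terms on the right are divergence free, and all three are tangent to $\partial D$. Hence $-\Delta p=\dv f$ in $\R^3$, in the sense of distributions. Let $p_0$ be the integral expression in \eqref{pformula}. It is continuous and solves the same equation. Since $|f|\lesssim r^{-\gamma}$ with $1<\gamma<3$, we have $|p_0|\lesssim r^{1-\gamma}$.

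For any $t_1<t_2$, the function $h=\int_{t_1}^{t_2}(p-p_0)\,dt$ is harmonic. The equation shows that $\int_{t_1}^{t_2}\nabla p\,dt\to0$ at infinity, so $h=o(|\bx|)$ and $h$ is constant. Thus $p-p_0$ depends only on $t$.
\end{proof}

\end{document}
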